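\documentclass[11pt]{article}
\usepackage[square,authoryear]{natbib}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Lie}{\mathcal{L}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Sb}{\mathcal{S}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Rr}{\mathcal{R}}
\DeclareMathOperator{\ad}{ad}

\begin{document}
\title{Exact discrete nonholonomic mechanics without discrete forces}
\author{Claude}
\date{Autonomous unpublished manuscript}
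\maketitle

\begin{abstract}
The flow of a nonholonomic system is known to satisfy a discrete Lagrange-d'Alembert principle exactly, provided that discrete forces are added. We study when the forces can be removed. Without them, order four can always be attained. For kinetic Lagrangians we prove a local dichotomy, decided by a linear algebra condition on the curvature of the constraints: either every metric has an exact discrete Lagrangian, or a generic metric admits no method of order five. Nonintegrable distributions of rank two fall in the first case, and a single nonintegrable constraint in dimension at least four falls in the second. We also prove a nonholonomic variational error theorem.
\end{abstract}

\noindent{\small {\it Mathematics Subject Classification.} 70F25, 37J60, 65P10.\\
{\it Keywords.} nonholonomic mechanics, discrete Lagrange-d'Alembert principle, exact discrete Lagrangian, order barrier.}

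\section{Introduction}

The theory of variational integrators rests on the exact discrete Lagrangian. Samples of the true motions solve its discrete Euler-Lagrange equations, and an approximation of it of order $r$ gives a method of order $r$ \citep{MW,PC}. For a system constrained by a distribution $\D\subseteq TQ$, the standard discrete model is the discrete Lagrange-d'Alembert (DLA) principle of \citet{CM}. Its data are a function $L_d$ on $Q\times Q$ and a submanifold $\M^d\subseteq Q\times Q$, and its equations are
\begin{equation}\label{DLA}
D_2L_d(q_{j-1},q_j)+D_1L_d(q_j,q_{j+1})\in\D^o_{q_j},\qquad (q_j,q_{j+1})\in\M^d .
\end{equation}
The usual schemes of this kind have order one or two (see \citep{McLP,GJ,MV}). \citet{McLP} examined the exact discrete flow in this framework, and the construction of an exact discrete model is recorded as an open problem in \citep{FIM}.

\citet{AMM} solved that problem in a larger class of equations. They constructed the exact discrete constraint submanifold and proved that the true motions satisfy \eqref{DLA} once two discrete forces are added to it. These forces depend on an arbitrary extension of the reaction force, and the error analysis was left open. Methods of arbitrary order are also known outside the class \eqref{DLA} \citep{MS}. To our knowledge it has not been decided whether the forces are necessary. Testing a natural candidate for $L_d$ cannot show that they are, because any other function might work.

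Our main result, Theorem \ref{main}, answers this question locally for kinetic Lagrangians. It involves a finite-dimensional vector space $W_5(q)$ built from the curvature of $\D$ at a point $q$ where the curvature is not zero. If $W_5(q)=0$, every metric has an exact discrete Lagrangian for \eqref{DLA} near $q$. If $W_5(q)\ne0$, then for a generic metric no DLA method has order five. The number five is optimal, since every regular nonholonomic system has a DLA method of order four.

The reason for order four is the Euler-Maclaurin formula, whose use for unconstrained variational integrators appears in \citep{V}. The first two terms in the expansion of the virtual work of the reaction force can be absorbed into $L_d$. The third term is the obstruction.

In Section \ref{s2} we describe the continuous objects that we need. Section \ref{s3} contains the discrete framework, the statement of the main result and the error theorem. Section \ref{s4} constructs the methods of order four and Section \ref{s5} the exact discrete Lagrangians. In Section \ref{s6} we prove the order barrier, together with two stronger forms of it and an explicit example.

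All objects are smooth, and repeated indices are summed.

\section{Continuous nonholonomic mechanics}\label{s2}

\subsection{Nonholonomic systems}

Let $Q$ have dimension $n$, let $\D$ have rank $k$, and let $\tau:TQ\to Q$ be the projection. We assume that the Lagrangian $L$ and the system $(Q,L,\D)$ are regular \citep{LM}. The motions are then the integral curves of a second order vector field (SODE) $\Gamma$ on $\D$, with flow $\phi_t$, and the Legendre map $\F l:\D\to\D^*$ of $l=L|_\D$ is a local diffeomorphism. We write $\Lie$ for the Lie derivative along $\Gamma$, $\Delta$ for the Liouville field, and $v$ for the current point of $\D$.

A semibasic 1-form on an open set $U\subseteq\D$ is the same as a fibre-preserving map $U\to T^*Q$. Let $\Sb$ be the space of these forms and $\N\subseteq\Sb$ the subspace of those with values in the annihilator $\D^o$. With $\theta=\F L|_\D\in\Sb$ and the reaction force $\lambda\in\N$, the equations of motion give
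\begin{equation}\label{motion}
\Lie\theta=dl+\lambda .
\end{equation}

The \emph{curvature} of $\D$ at $q$ is the linear map $R_q:\D^o_q\to\bigwedge^2\D_q^*$ which sends $\mu$ to $d\mu|_\D$. For a local frame $\{\mu^a\}$ of $\D^o$ we put $R^a=d\mu^a|_\D$, and
\[
Z_v=\{X\in\D_{\tau(v)}\ |\ R^a(v,X)=0\text{ for all }a\}\ni v .
\]
Since $\mu^a(\Gamma)=0$, Cartan's formula gives
\begin{equation}\label{LN}
\Lie(f_a\mu^a)=\Gamma(f_a)\mu^a+f_a\,i_vd\mu^a .\qquad\text{In particular } \Lie\N\subseteq\Sb .
\end{equation}

We call $L$ \emph{kinetic} if $L=\frac12g(v,v)$ for a Riemannian metric $g$. In that case $\Gamma l=0$ and $[\Delta,\Gamma]=\Gamma$, and we call a 1-form \emph{transverse} if it annihilates $\Gamma$ and $\Delta$. The forms in $\N$ are transverse, and $\Lie$ and $\phi_t^*$ preserve transversality.

\subsection{Reduction of one-forms}

The following spaces of 1-forms on $U$ will control the order of DLA methods:
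\[
\T_0=\Lie\Sb+\N,\qquad \T=\T_0+dC^\infty(U).
\]
Work over a chart, with a frame $\{e_A\}$ of $\D$ and a coframe $\{e^A,\mu^a\}$ of $Q$ such that $e^A(e_B)=\delta^A_B$. Let $v^A$ be the fibre coordinates on $\D$ and $\partial_A=\partial/\partial v^A$, so that $\Gamma=v^Ae_A+G^A\partial_A$. For every 1-form $\gamma$ on $U$,
\begin{equation}\label{vert}
(\Lie\gamma)(\partial_A)=\Gamma(\gamma(\partial_A))+\gamma(e_A)+(\partial_AG^B)\gamma(\partial_B).
\end{equation}
Put $\gamma^\flat=\gamma(\partial_A)e^A\in\Sb$. By \eqref{vert}, $\gamma-\Lie\gamma^\flat$ is semibasic. Restricting its values to $\D$ defines a map
\[
\E(\gamma)=(\gamma-\Lie\gamma^\flat)|_\D:U\longrightarrow\D^* .
\]
We also regard $\gamma^\flat$ as a map to $\D^*$.

\begin{lemma}\label{red}
\begin{enumerate}
\item $\E(\N)=0$, and $\E(\Lie\beta)=\beta_aR^a(v,\cdot)$ for $\beta=\beta_Ae^A+\beta_a\mu^a\in\Sb$. Conversely, if $\E(\gamma)=f_aR^a(v,\cdot)$, then $\gamma-\Lie(\gamma^\flat+f_a\mu^a)\in\N$, so $\gamma\in\T_0$.
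\item $\E(f\gamma)=f\E(\gamma)-\Gamma(f)\gamma^\flat$ and $\langle\E(\gamma),v\rangle=\gamma(\Gamma)-\Gamma(\gamma(\Delta))$.
\item $\langle\E(dI),e_A\rangle=e_AI-\Gamma\partial_AI-de^B(v,e_A)\partial_BI$. If $\Gamma I=0$, this equals $dI(H_A)$, where
\[
H_A=2e_A+\big(\partial_AG^B-de^B(v,e_A)\big)\partial_B .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{vert}, $(\Lie\beta)^\flat=\beta_Ae^A$, and item 1 follows from \eqref{LN}. Item 2 follows from the Leibniz rule and $\gamma^\flat(\Gamma)=\gamma(\Delta)$. For item 3, use $\Lie e^B=i_vde^B+dv^B$ and $[\Gamma,\partial_A]=-e_A-(\partial_AG^B)\partial_B$.
\end{proof}

\subsection{The Koszul module of the curvature}

Let $\K_j(q)$ be the space of homogeneous polynomial maps $P:\D_q\to\D_q^*$ of degree $j+1$ with $\langle P(v),v\rangle=0$. Let $\Rr_j(q)$ be the subspace of maps $f_a(v)R^a(v,\cdot)$ with $f_a$ homogeneous polynomials of degree $j$.

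\begin{definition}
We put $W_j(q)=\K_j(q)/\Rr_j(q)$.
\end{definition}

This is the piece of degree $j$ of the Koszul module of $(\D_q^*,\operatorname{im}R_q)$, as defined in \citep{AFPRW}. Viewing $P\in\K_j$ as a 1-form on $\D_q$, Cartan's formula gives $(j+2)P=i_vdP$. Hence $\K_j$ is spanned by the products of polynomials of degree $j$ with the maps $i_v\omega$, $\omega\in\bigwedge^2\D_q^*$. So $W_j(q)=0$ implies $W_{j'}(q)=0$ for $j'\ge j$. The condition $W_j(q)=0$ is the surjectivity of a vector bundle map, so it is open in $q$.

\begin{proposition}\label{koszul}
\begin{enumerate}
\item If $R_q$ is onto, in particular if $k=2$ and $R_q\neq0$, then $W_5(q)=0$.
\item If $W_5(q)=0$, there are no independent $v,X\in\D_q\otimes\mathbb C$ with $R^a(v,X)=0$ for all $a$. In particular $Z_v=\R v$ for $0\ne v\in\D_q$, and $\operatorname{rank}R_q\ge2k-3$.
\item If $3\le k\le8$ and there is no such complex pair, then $W_5(q)=0$.
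\end{enumerate}
\end{proposition}

\begin{proof}
If $R_q$ is onto, then $W_0(q)=0$. For a pair as in item 2, $\langle P(v),X\rangle$ vanishes for all $P\in\Rr_5$ but not for all $P\in\K_5$. Such a pair exists when $\operatorname{rank}R_q\le2k-4$, because the Grassmannian of planes is a projective variety of dimension $2k-4$. Item 3 follows from Theorem 1.3 of \citep{AFPRW}, which says that for $k\ge3$ the absence of such pairs implies $W_j=0$ for all $j\ge k-3$.
\end{proof}

\section{Discrete nonholonomic mechanics}\label{s3}

\subsection{Discretizations and the main result}

As in \citep{AMM}, extend $\Gamma$ to a SODE on $TQ$, keep the name $\phi_t$ for its flow, and put $\exp_h(v)=(\tau(v),\tau(\phi_hv))$. In a chart,
\begin{equation}\label{exp}
\exp_h(q,v)=(q,\,q+h\,w_h(q,v)),\qquad w_0(q,v)=v,
\end{equation}
with $w$ smooth in $(h,q,v)$. So $\exp_h$ embeds a neighbourhood of any given compact set when $h>0$ is small. The image of the part of $\D$ in such a neighbourhood is the exact discrete constraint submanifold $\M_h^{e,nh}$.

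A \emph{smooth family} on $U\subseteq\D$ is an object that is defined and smooth on a neighbourhood of $\{0\}\times U$ in $[0,\infty)\times\D$, or in $[0,\infty)\times TQ$. We write $O(h^r)$ for $h^r$ times a smooth family. A family is \emph{flat} if it is $O(h^r)$ for all $r$.

\begin{definition}
A \emph{discretization} on $U$ consists of the following data, which depend on $h$:
\begin{itemize}
\item a discrete Lagrangian with $L_d\circ\exp_h=hL_h$, where $L_h$ is a smooth family of functions on $TQ$ and $L_0=L$;
\item a submanifold $\M^d_h=\exp_h(\iota_h(U))$, where $\iota_h:U\to TQ$ is a smooth family of fibre-preserving maps and $\iota_0$ is the inclusion $i_\D$;
\item discrete forces $F_d^\pm$ with $F_d^\pm\circ\exp_h=O(h)$.
\end{itemize}
Its equations are \eqref{DLA} with $F_d^+(q_{j-1},q_j)+F_d^-(q_j,q_{j+1})$ added to the first expression. It is a \emph{DLA discretization} if $F_d^\pm=0$.
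\end{definition}

By \eqref{exp}, the first condition says that $L_d(q,q+hw)/h$ is smooth in $(h,q,w)$ and equals $L$ at $h=0$. So it does not depend on the extension of $\Gamma$, and it holds for the usual quadrature rules.

\begin{lemma}\label{split}
Let $\gamma_h$ be a smooth family of 1-forms on $TQ$, or of covectors of $TQ$ along $\D$. There are unique smooth families $a_h^\pm$ of semibasic forms with $h\gamma_h=\phi_h^*a_h^+-a_h^-$. Moreover $a_0^+=a_0^-=\gamma_0(\partial/\partial\dot q^i)\,dq^i$.
\end{lemma}

\begin{proof}
Use $(q,w)$ from \eqref{exp} as coordinates and put $q_1=q+hw$. If $\gamma_h=A\,dq+B\,dw$, then $h\gamma_h=B\,dq_1-(B-hA)\,dq$. For $h>0$, the forms $dq,dq_1$ are a coframe.
\end{proof}

Define the discrete momenta
\[
P_h^-=-(D_1L_d+F_d^-)\circ\exp_h,\qquad P_h^+=(D_2L_d+F_d^+)\circ\exp_h\circ\,\phi_{-h}.
\]
By Lemma \ref{split} applied to $dL_h$, they are smooth families with $P_0^\pm=\F L$. Let $p_h^\pm\in\Sb$ be their restrictions to $\D$. If $c$ is the motion with $\dot c(0)=v$, the left-hand side of the discrete equation at $(c(-h),c(0),c(h))$ is $p_h^+(v)-p_h^-(v)$.

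Let $i_\D^*:T^*Q\to\D^*$ be the restriction map, and put $\Pi_h^-=i_\D^*P_h^-$ and $\Pi_h^+=i_\D^*P_h^+\circ\phi_h$. For consecutive pairs $\exp_h\iota_h(v)$ and $\exp_h\iota_h(v')$, the discrete equations read $\Pi_h^-(\iota_hv')=\Pi_h^+(\iota_hv)$. At $h=0$ this is $\F l(v')=\F l(v)$. So the equations define a smooth family $v'=\Phi_h(v)$ with $\Phi_0=\mathrm{id}$.

\begin{definition}
A discretization has \emph{order $r\ge1$} if the parametrization $\iota_h$ of $\M_h^d$ can be chosen so that $\Phi_h=\phi_h+O(h^{r+1})$. It is \emph{exact} if $\M_h^d=\M_h^{e,nh}$ and $p_h^+-p_h^-\in\N$, that is, if the sampled motions solve its equations.
\end{definition}

Changing $\iota_h$ changes only the velocity attached to a pair of positions. Thus the definition allows any reconstruction of velocities, including those given by discrete Legendre transformations. An exact discretization has every order. The theorem of \citet{AMM} provides an exact discretization with forces, for which $p_h^\pm=\theta$.

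A property holds for a \emph{generic} metric if it holds on a residual set in the Whitney $C^\infty$ topology.

\begin{theorem}\label{main}
\begin{enumerate}
\item Every regular nonholonomic system has a DLA discretization of order four on all of $\D$.
\item If $W_5(q)=0$, every kinetic Lagrangian has an exact DLA discretization on $\D|_V$, for some neighbourhood $V$ of $q$.
\item If $R_q\ne0$ and $W_5(q)\ne0$, a generic kinetic Lagrangian has no DLA discretization of order five on any neighbourhood of the zero vector $0_q$.
\end{enumerate}
\end{theorem}

By Proposition \ref{koszul}, item 3 applies whenever $R_q\neq0$ and $n\le3k-4$. The three items are proved in Sections \ref{s4}, \ref{s5} and \ref{s6}.

\subsection{Error analysis}

\begin{theorem}\label{error}
A discretization has order $r$ if and only if
\begin{enumerate}
\item[(a)] $\iota_h$ can be chosen with $\iota_h=i_\D+O(h^r)$, and
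\item[(b)] $i_\D^*(p_h^+-p_h^-)=O(h^{r+1})$.
\end{enumerate}
\end{theorem}

\begin{proof}
We have $\tau\Phi_h=\tau\phi_h\iota_h$. If $\Phi_h=\phi_h+O(h^{r+1})$, then \eqref{exp} gives $w_h\circ\iota_h=w_h+O(h^r)$, which is (a).

Now assume (a). Since $\Pi_0^+=\Pi_0^-$, in coordinates we have $\Pi_h^\pm\iota_h=\Pi_h^\pm+h^ru+O(h^{r+1})$ on $\D$, with the same $u$ for both signs. As $u\circ\phi_h=u+O(h)$,
\[
\Pi_h^-\iota_h\phi_h-\Pi_h^+\iota_h=i_\D^*(p_h^--p_h^+)\circ\phi_h+O(h^{r+1}).
\]
The maps $\Pi_h^-\iota_h$ are local diffeomorphisms up to $h=0$, and $\Pi_h^+\iota_h=\Pi_h^-\iota_h\Phi_h$. So the left-hand side is $O(h^{r+1})$ exactly when $\Phi_h=\phi_h+O(h^{r+1})$.
\end{proof}

The next corollary is the error theorem proposed as future work in \citep{AMM}. Its unconstrained and forced counterparts are in \citep{PC} and \citep{FGG}.

\begin{corollary}
Suppose that (a) holds and that $L_d\circ\exp_h$ and $F_d^\pm\circ\exp_h$ differ by $O(h^{r+1})$ from those of an exact discretization. Then the discretization has order $r$.
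\end{corollary}

\begin{proof}
By Lemma \ref{split}, the change in $L_d$ changes $p_h^\pm$ by $h^ra_h^\pm$ with $a_0^+=a_0^-$. The change in the forces contributes $O(h^{r+1})$. So (b) holds.
\end{proof}

\section{Construction of integrators of order four}\label{s4}

Consider the power series
\[
\mathsf A(x)=\frac{e^x-1}{x},\qquad \mathsf B(x)=\frac x2\coth\frac x2=\sum_{i\ge0}b_ix^{2i}=1+\frac{x^2}{12}-\frac{x^4}{720}+\cdots
\]
The Taylor series of $\phi_h^*$ is $e^{h\Lie}$, and $\mathsf A\mathsf B=(e^x+1)/2$. Hence, for formal series in $h$ with $p^\pm=p\mp\nu/2$ and $s=\mathsf A(h\Lie)\sigma$,
\begin{equation}\label{EM}
\phi_h^*p^+-p^--ds=\mathsf A(h\Lie)\big(h\Lie p-\mathsf B(h\Lie)\nu-d\sigma\big).
\end{equation}
The operator $\mathsf A(h\Lie)$ is invertible.

\begin{proposition}\label{dict}
\begin{enumerate}
\item There is a DLA discretization of order $r$ on $U$ if and only if the equation
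\begin{equation}\label{formal}
\Lie p=\mathsf B(h\Lie)\Lambda+d\sigma
\end{equation}
has a solution modulo $h^r$ with $p=\sum h^jp_j$, $\Lambda=\sum h^j\Lambda_j$, $\sigma=\sum h^j\sigma_j$, where $p_j\in\Sb$, $\Lambda_j\in\N$, $\sigma_j\in C^\infty(U)$ and $(p_0,\Lambda_0,\sigma_0)=(\theta,\lambda,l)$.
\item There is an exact DLA discretization on $U$ if there are smooth families $p_h^\pm\in\Sb$ and $s_h$ with
\[
p_0^\pm=\theta,\qquad s_0=l,\qquad p_h^+-p_h^-\in\N,\qquad \phi_h^*p_h^+-p_h^-=h\,ds_h .
\]
\end{enumerate}
\end{proposition}

\begin{proof}
The momenta of a DLA discretization satisfy $\phi_h^*p_h^+-p_h^-=h\,d(L_h|_\D)$. By \eqref{EM}, the Taylor series of $p=(p^++p^-)/2$ and $\Lambda=(p^--p^+)/h$ solve \eqref{formal} with $\sigma_0=l$. Comparison with \eqref{motion} gives $\Lambda_0=\lambda$. If the order is $r$, then Theorem \ref{error} gives $\Lambda_j\in\N$ for $j<r$.

Conversely, take a polynomial solution of \eqref{formal} modulo $h^r$. Put $p_h^\pm=p\mp h\Lambda/2$ and $s_h=h^{-1}\int_0^h\sigma\circ\phi_t\,dt$. By \eqref{EM},
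\[
\phi_h^*p_h^+-p_h^-=h\,ds_h+h^{r+1}\rho_h
\]
for a smooth family $\rho_h$. Under the hypothesis of item 2 the same holds with $\rho_h=0$, and again $(p_h^--p_h^+)/h\to\lambda$ by \eqref{motion}.

Using the extended flow, regard $h^{-1}(\phi_h^*p_h^+-p_h^-)$ as a smooth family of covectors of $TQ$ along $\D$. Its value at $h=0$ is
\[
\Big(\Gamma\Big(\frac{\partial L}{\partial\dot q^i}\Big)-\lambda_i\Big)dq^i+\frac{\partial L}{\partial\dot q^i}\,d\dot q^i=dL .
\]
Extend $\rho_h$ to covectors of $TQ$ along $\D$, by zero if $\rho_h=0$, and put
\[
\gamma_h=h^{-1}(\phi_h^*p_h^+-p_h^-)-h^r\rho_h .
\]
Then $\gamma_0=dL$, and $\gamma_h$ restricts to $ds_h$ on $T\D$. Choose a complement $\D'$ of $\D$ in $TQ$. For $v\in U$ and $w\in\D'_{\tau(v)}$, with vertical lift $w^V$, define
\[
L_h(v+w)=L(v+w)+s_h(v)-l(v)+\langle\gamma_h(v)-dL(v),w^V\rangle .
\]
Then $L_0=L$ and $dL_h=\gamma_h$ along $\D$. Take $\M_h^d=\M_h^{e,nh}$. By Lemma \ref{split}, the momenta of this discretization are $p_h^\pm-h^ra_h^\pm$ with $a_0^+=a_0^-$, so Theorem \ref{error} gives order $r$. If $\rho_h=0$, then $a_h^\pm=0$ and the discretization is exact.
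\end{proof}

\begin{theorem}\label{four}
There is always a DLA discretization of order four on $\D$. There is one of order five on $U$ if and only if $\Lie^4\lambda\in\T$ on $U$.
\end{theorem}

\begin{proof}
By \eqref{LN}, $\Lie\lambda$ is semibasic. So $p=\theta+\frac{h^2}{12}\Lie\lambda$, $\Lambda=\lambda$, $\sigma=l$ is an admissible solution of \eqref{formal} modulo $h^4$. The coefficient of $h^4$ in \eqref{formal} is
\[
\tfrac1{720}\Lie^4\lambda=\Lie\big(\tfrac1{12}\Lie\Lambda_2-p_4\big)+\Lambda_4+d\sigma_4 ,
\]
and the right-hand side lies in $\T$. Conversely, if $\Lie^4\lambda\in\T$, this equation can be solved with $\Lambda_2=0$, and we add the resulting terms of order $h^4$ to the solution above.
\end{proof}

This proves item 1 of Theorem \ref{main}. On $\M_h^{e,nh}$, the discrete Lagrangian of order four equals the action along the true motion. Only its derivatives normal to $\M_h^{e,nh}$ have to be tuned.

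\begin{example}\label{particle}
For the nonholonomic particle, $L=\frac12(\dot x^2+\dot y^2+\dot z^2)$ and $\mu=dz-y\,dx$. The forms $p_h^\pm=\theta\mp\frac h2\lambda+\frac{h^2}{12}\Lie\lambda$ used in the construction are given by
\[
\lambda=\frac{\dot x\dot y}{1+y^2}\,\mu,\qquad
\Lie\lambda=\frac{\dot x\dot y}{1+y^2}(\dot x\,dy-\dot y\,dx)-\frac{3y\dot x\dot y^2}{(1+y^2)^2}\,\mu .
\]
\end{example}

\section{Exact discrete Lagrangians}\label{s5}

We first solve the exact equation when its right-hand side is flat.

\begin{lemma}\label{flat}
Let $L$ be kinetic and let $K\subset\D_q\setminus\{0\}$ be a compact set on which $Z_v=\R v$. Let $\rho_h$ be a flat family of transverse forms near $K$. Then there are flat families $\beta_h^\pm\in\Sb$ near $K$ with
\[
\beta_h^+-\beta_h^-\in\N,\qquad \phi_h^*\beta_h^+-\beta_h^-=\rho_h .
\]
\end{lemma}

\begin{proof}
Work on a small relatively compact neighbourhood $O$ of $K$. Let $N\subset B\subset A$ be the bundles of covectors with values in $\D^o$, of semibasic transverse covectors, and of all transverse covectors. Their ranks are $n-k$, $n-1$ and $n+k-2$.

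By \eqref{LN} and the hypothesis, $\Lie$ induces a surjective bundle map $N\to B/N$. Choose a subbundle $N'\subseteq N$ that is mapped isomorphically, and a complement $B'$ of $N$ in $B$. By \eqref{vert}, $\Lie$ induces an isomorphism $B'\to A/B$.

For $h>0$ put $C_h=N+\phi_h^*N'\subseteq A$. If $\{\nu^i\}$ is a local frame of $N'$, then $\mu^a$ and $(\phi_h^*\nu^i-\nu^i)/h$ form a smooth family of frames. So $C_h$ extends smoothly to $C_0=B$.

Write a section of $B'$ as $\beta=\Lie\nu+\mu$, with $\nu$ in $N'$ and $\mu$ in $N$. Modulo $C_h$ we have $\Lie\nu+\frac h2\Lie^2\nu\equiv O(h^2)$. We also have $\Lie\mu\equiv O(h)$, because $\Lie\mu$ lies in $C_0$. Therefore
\[
\beta\equiv-\tfrac h2\Lie\beta+O(h^2),\qquad \phi_h^*\beta\equiv\tfrac h2\Lie\beta+O(h^2)\pmod{C_h}.
\]
Thus the linear maps $B'_v\to(A/C_h)_v$ and $B'_{\phi_hv}\to(A/C_h)_v$ given by $\beta/h$ and $\phi_h^*\beta/h$ are smooth up to $h=0$, where they are opposite isomorphisms. So the congruence $\phi_h^*\beta-\beta\equiv\rho_h$ is equivalent to
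\begin{equation}\label{rec}
\beta(v)=T_h(v)\beta(\phi_hv)+r_h(v),
\end{equation}
where $T_h(v):B'_{\phi_hv}\to B'_v$ is a smooth family, $T_0=-\mathrm{id}$, and $r_h$ is flat.

Since $0\notin K$, for small $t_0>0$ the motions issuing from $K$ stay in $O$ and do not return to $q$ for $0<t\le4t_0$. Choose a neighbourhood $O'$ of $K$ with $\phi_t(O')\subseteq O$ for $0\le t\le4t_0$, and a function $\chi$ on $Q$ which equals $1$ near $q$ and vanishes on $\tau\phi_t(O')$ for $t_0\le t\le4t_0$. For $v\in O'$ and small $h>0$ put
\[
\beta_h(v)=\sum_{0\le jh\le2t_0}T_h(v)T_h(\phi_hv)\cdots T_h(\phi_{(j-1)h}v)\,(\chi r_h)(\phi_{jh}v).
\]
The terms with $jh\ge t_0$ vanish, so $\beta_h$ is smooth and solves \eqref{rec} near $K$.

Regard $T_h$ as a matrix, by composing with the orthogonal projection onto $B'$ in coordinates. Then $\|T_h\|\le1+Ch$, so the products above are bounded. There are at most $2t_0/h+1$ terms and factors, and each derivative in $(h,v)$ costs at most a factor $C/h^2$. Since $r_h$ is flat, so is $\beta_h$.

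Finally, $\rho_h-\phi_h^*\beta_h+\beta_h$ is a flat section of $C_h$. Expanding it in the frames above, we write it as $\mu_h+\phi_h^*\nu_h$ with flat sections $\mu_h$ of $N$ and $\nu_h$ of $N'$. Take $\beta_h^+=\beta_h+\nu_h$ and $\beta_h^-=\beta_h-\mu_h$.
\end{proof}

\begin{theorem}\label{exact}
\begin{enumerate}
\item If $v_0\ne0$ and $Z_{v_0}=\R v_0$, every regular system has DLA discretizations of every finite order near $v_0$. If $L$ is kinetic, it has an exact one near $v_0$.
\item If $W_5(q)=0$ and $L$ is kinetic, there is an exact DLA discretization on $\D|_V$ for some neighbourhood $V$ of $q$.
\end{enumerate}
\end{theorem}

\begin{proof}
We solve \eqref{formal} with even powers of $h$ only. For $j\ge1$, the coefficient of $h^{2j}$ is
\begin{equation}\label{step}
\Lie\big(p_{2j}-\tfrac1{12}\Lie\Lambda_{2j-2}\big)-\Lambda_{2j}=\alpha_j+d\sigma_{2j},\qquad
\alpha_j=\sum_{i=2}^jb_i\Lie^{2i}\Lambda_{2j-2i}.
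\end{equation}
Here $\alpha_1=0$, and $\alpha_j(\Gamma)=0$ for all $j$. We need to choose $\sigma_{2j}$ with $\alpha_j+d\sigma_{2j}\in\T_0$.

\emph{Item 1.} Take a flow box of $\Delta$ around $v_0$ on which $Z_v=\R v$, and solve $\Delta\sigma_{2j}-\sigma_{2j}=-\alpha_j(\Delta)$ on it. By Lemma \ref{red}, $\E(\alpha_j+d\sigma_{2j})$ annihilates $v$. The covectors $R^a(v,\cdot)$ span the annihilator of $v$, so $\alpha_j+d\sigma_{2j}\in\T_0$. Proposition \ref{dict} now gives every finite order.

If $L$ is kinetic, then $\alpha_j$ is transverse and we take $\sigma_{2j}=0$. The solution
\[
p_{2j}=\tfrac1{12}\Lie\Lambda_{2j-2}+\alpha_j^\flat+f_a\mu^a
\]
given by Lemma \ref{red} is then transverse. Sum the series for $p$ and $\Lambda$ by Borel's lemma, with scalar cut-off functions. We obtain smooth families $p_h^\pm$ with $p_h^\pm-\theta$ transverse and $p_h^+-p_h^-\in\N$. The error
\[
\rho_h=\phi_h^*p_h^+-p_h^--h\,dl
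\]
is flat by \eqref{EM}. It is transverse, because $\phi_h^*\theta-\theta-h\,dl=\int_0^h\phi_t^*\lambda\,dt$. Lemma \ref{flat} with $K=\{v_0\}$ gives $\beta_h^\pm$, and $p_h^\pm-\beta_h^\pm$ satisfy item 2 of Proposition \ref{dict}.

\emph{Item 2.} Take a neighbourhood of $q$ on which $W_5=0$. Again $\sigma_{2j}=0$. We show by induction that $p_{2j}$ and $\Lambda_{2j}$ can be taken to be homogeneous polynomials in $v$, of degrees $2j+1$ and $2j+2$. For $j\le1$ this is clear. For $j\ge2$, the map $\E(\alpha_j)$ is a section of $\K_{2j+1}$, and $\K_{2j+1}=\Rr_{2j+1}$ because $2j+1\ge5$. So the $f_a$ can be chosen to be polynomials of degree $2j+1$ with smooth coefficients.

Let $\delta_h(v)=hv$, so that $\phi_1\delta_h=\delta_h\phi_h$. Apply Borel's lemma in the variable $v$, with scalar cut-off functions of $|v|$. We obtain $\tilde p^\pm\in\Sb$ near $0_q$ with Taylor series $\sum_j(p_{2j}\mp\Lambda_{2j}/2)$, such that $\tilde p^\pm-\theta$ is transverse and $\tilde p^+-\tilde p^-\in\N$. Put $\rho=\phi_1^*\tilde p^+-\tilde p^--dl$. As before, $\rho_h=\delta_h^*\rho$ is a flat family of transverse forms.

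By Proposition \ref{koszul}, Lemma \ref{flat} applies to the unit sphere $K$ of $\D_q$. Define $\beta^\pm(hu)=\beta_h^\pm(u)\in T^*Q$ for unit vectors $u$, and $\beta^\pm=0$ on the zero section. These forms are flat in polar coordinates, so they are smooth near $0_q$. The flow preserves the unit sphere bundle, so $\phi_1^*\beta^+-\beta^-=\rho$ near $0_q$. Hence the families
\[
p_h^\pm=h^{-1}\delta_h^*(\tilde p^\pm-\beta^\pm),\qquad s_h=l
\]
satisfy item 2 of Proposition \ref{dict} on $\D|_V$, for a small neighbourhood $V$ of $q$.
\end{proof}

This proves item 2 of Theorem \ref{main}. In particular, the particle of Example \ref{particle} has an exact discrete Lagrangian for \eqref{DLA} near every point. So does every kinetic system of rank two with nonzero curvature, such as the Chaplygin sleigh and the vertical rolling disk.

\begin{remark}\label{integrable}
If $\D$ is integrable, then $\phi_t^*\N\subseteq\N$. Proposition \ref{dict} applies to $p_h^+=\theta$ and $p_h^-=\theta+\int_0^h\phi_t^*\lambda\,dt$ for every $L$. This recovers the familiar existence of an exact discrete Lagrangian in the holonomic case \citep{MW}.
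\end{remark}

\section{The order barrier}\label{s6}

In this section $L$ is kinetic, and the local frames are chosen independently of the metric. Local perturbations of the metric are extended by cut-off functions.

\subsection{The obstruction and its dependence on the metric}

Write $\lambda=\lambda_a\mu^a$ and $\mu_j^a=\Lie^j\mu^a$. By \eqref{LN} and the Leibniz rule, $f\mu_j^a\in\T_0$ for every function $f$ and $j\le2$. So
\[
\Lie^4\lambda\equiv4\Gamma(\lambda_a)\mu_3^a+\lambda_a\mu_4^a \pmod{\T_0}.
\]
Let $\Theta$ be the image of the right-hand side under $\E$. By Lemma \ref{red},
\begin{equation}\label{Theta}
\Theta=-4\Gamma^2(\lambda_a)(\mu_3^a)^\flat+4\Gamma(\lambda_a)\E(\mu_3^a)-\Gamma(\lambda_a)(\mu_4^a)^\flat+\lambda_a\E(\mu_4^a),
\end{equation}
and $\Theta$ is a section of $\K_5$. By Theorem \ref{four}, order five on $U$ is equivalent to the existence of functions $I$ and $f_a$ on $U$ with
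\begin{equation}\label{crit}
\Theta=\E(dI)+f_aR^a(v,\cdot).
\end{equation}

The form $\mu_1^a=v^Bi_{e_B}d\mu^a$ does not depend on the metric, and $\mu_2^a=G^Bi_{e_B}d\mu^a+v^B\Lie(i_{e_B}d\mu^a)$, where the last term does not depend on it either. With $G=G^Ae_A$, formula \eqref{vert} gives $(\mu_2^a)^\flat=R^a(v,\cdot)$ and
\begin{equation}\label{mu3}
\langle(\mu_3^a)^\flat,X\rangle=2R^a(G,X)+R^a(v,X^A\partial_AG)+\text{terms independent of }g .
\end{equation}

We use two perturbations of $g$. For the first, change the first derivatives of $g$ at $q$ and keep $g_q$ fixed. This changes the Christoffel symbols at $q$ by an arbitrary symmetric tensor. So we can add $\varepsilon(v)^2w$ to $G$ at $q$, for any $\varepsilon\in\D_q^*$ and $w\in\D_q$. By \eqref{mu3}, this adds to $(\mu_3^a)^\flat$ the term
\begin{equation}\label{pert1}
2\varepsilon(v)\,i_v(\varepsilon\wedge\omega),\qquad \omega=R^a(w,\cdot).
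\end{equation}

The second perturbation is
\[
g_f=g+f(\mu^1\otimes\eta+\eta\otimes\mu^1),
\]
where $\eta$ is a 1-form and $f$ is a small function on $Q$. We say that an object has \emph{order $s$} if its components are polynomials in the derivatives of $f$ of order at most $s$, with coefficients independent of $f$. We write $\partial_v^sf=\dot q^{i_1}\cdots\dot q^{i_s}\partial_{i_1}\cdots\partial_{i_s}f$.

\begin{lemma}\label{symbol}
For the metrics $g_f$, the objects $\Gamma$, $H_A$ and $(\mu_3^a)^\flat$ have order $0$, and
\[
\Theta=-4\eta(v)\,(\partial_v^3f)\,(\mu_3^1)^\flat+\text{terms of order }2 .
\]
\end{lemma}

\begin{proof}
The function $l$ does not change, and $\theta_f=\theta+f\eta(v)\mu^1$. Write $\Gamma_f=\Gamma+w^V$, with $w$ taking values in $\D$. Equations \eqref{motion} and \eqref{LN} give
\[
\lambda_f=\lambda+g(w,\cdot)+\big(f\eta(w)+\Gamma(f\eta(v))\big)\mu^1+f\eta(v)\,i_vd\mu^1 .
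\]
Restriction to $\D$ gives $g(w,\cdot)|_\D=-f\eta(v)R^1(v,\cdot)$. Hence $\Gamma_f$ and $H_A$ have order $0$, and $\lambda_f=\eta(v)(\partial_vf)\mu^1$ up to terms of order $0$.

It follows that $\mu_2^a$, $\mu_3^a$ and $\mu_4^a$ have orders $0$, $1$ and $2$. By \eqref{mu3} and \eqref{vert}, $(\mu_3^a)^\flat$ and $(\mu_4^a)^\flat$ have orders $0$ and $1$. So $\E(\mu_3^a)$ and $\E(\mu_4^a)$ have orders $1$ and $2$. Only the first term of \eqref{Theta} can therefore contain third derivatives of $f$.
\end{proof}

\begin{lemma}\label{nonzero}
If $R_q\ne0$ and $W_5(q)\ne0$, then $\Theta(q)\notin\Rr_5(q)$ for an open dense set of metrics.
\end{lemma}

\begin{proof}
The class of $\Theta(q)$ in $W_5(q)$ is a real analytic function of a finite jet of $g$ at $q$, and these jets form a convex open set. So it suffices to show that the class is not always zero. Suppose that it is.

Apply Lemma \ref{symbol} with $f=x^3$, where $x(q)=0$ and $dx(q)=\xi$. It gives $\eta(v)\xi(v)^3(\mu_3^a)^\flat\in\Rr_5$ for all $\eta,\xi$, all $a$ and all metrics. The products $\eta\xi^3$ span the quartics. By \eqref{pert1},
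\begin{equation}\label{incl}
\mathrm{Sym}^4\D_q^*\cdot\varepsilon(v)\,i_v(\varepsilon\wedge\omega)\subseteq\Rr_5\qquad\text{for all }\varepsilon\in\D_q^*,\ \omega\in\Omega,
\end{equation}
where $\Omega\neq0$ is the span of the covectors $R^a(w,\cdot)$.

If some $X\ne0$ were annihilated by $\Omega$, it would be annihilated by all values of all elements of $\Rr_5$. But $\langle i_v(\varepsilon\wedge\omega),X\rangle=-\omega(v)\varepsilon(X)$ is not identically zero. Hence $\Omega=\D_q^*$.

The maps $t(\varepsilon,\varepsilon',\omega)=\varepsilon(v)\,i_v(\varepsilon'\wedge\omega)$ span $\K_1$. Modulo the span of the $t(\varepsilon,\varepsilon,\omega)$, the trilinear map $t$ is alternating. Its cyclic sum vanishes identically, so it is zero modulo that span. Thus the $t(\varepsilon,\varepsilon,\omega)$ span $\K_1$, and \eqref{incl} gives $\K_5=\Rr_5$, a contradiction.
\end{proof}

\subsection{Polynomial first integrals}

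For $\D=TQ$, the next statement is the theorem of \citet{KM} that generic geodesic flows have only trivial polynomial integrals. We prove the version that we need by counting jets.

\begin{lemma}\label{integrals}
Let $k\ge2$. For a generic metric, every first integral of $\Gamma$ which is defined over an open subset of $Q$ and is a homogeneous polynomial of degree $m\geq1$ in $v$ has the form $c\,|v|^m$, where $c$ is a function on $Q$ with $dc\in\D^o$.
\end{lemma}

\begin{proof}
Fix $m$, a point $q$ and $\xi\in T_q^*Q$ with $\xi|_\D\ne0$. Let $\xi^\sharp\in\D_q$ be the metric dual of $\xi|_\D$. For a homogeneous polynomial $I$ of degree $m$ on $\D_q$, consider the linear map
\[
M_I(J,t)=\xi(v)J+t\big(|v|^2\partial_{\xi^\sharp}I-2m\,\xi(v)I\big),
\]
where $J$ ranges over the same space of polynomials, of dimension $\kappa$ say, and $t\in\R$. This map depends only on the conformal class of $g$.

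Fix $s>n\kappa$. Call $g$ \emph{bad} if there is an $s$-jet at $q$ of a polynomial $I$ such that $M_I$ is injective and the $(s-1)$-jet of $\Gamma I$ at $q$ is zero. The bad metrics form a countable union of closed sets: bound the jet from above and the least singular value of $M_I$ from below.

We show that their complement is dense. For the metric $e^{2f}g$, the equation for a first integral is
\[
\Gamma I+|v|^2\partial_{(df)^\sharp}I-2m\,df(v)\,I=0,
\]
where $\Gamma$ refers to $g$. In coordinates centred at $q$ with $dx^1(q)=\xi$, the terms containing $\partial/\partial x^1$ are, at $q$, exactly $M_I(\partial I/\partial x^1,\partial f/\partial x^1)$. If $M_I$ is injective, a smooth left inverse expresses these two derivatives in terms of $x$, $I$ and the other first derivatives of $I$ and $f$. By repeated differentiation, the $s$-jet of $(I,f)$ is a smooth function of the $s$-jet of its restriction to $x^1=0$. The number of parameters in the latter is
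\[
(\kappa+1)\binom{s+n-1}{n-1}<\binom{s+n}{n}.
\]
So the $s$-jets of $f$ for which $e^{2f}g$ is bad form a null set. Hence the bad metrics are meagre.

A generic metric is therefore not bad for any $m$, any $q$ in a countable dense set, and any $\xi$ in a countable dense subset of $T_q^*Q$. Let $I$ be a first integral near such a $q$. Non-injectivity is a closed condition, so $M_I$ has a kernel for every $\xi$ with $\xi|_\D\neq0$. A nonzero element of the kernel has $t\ne0$. Hence $\partial_{\xi^\sharp}I(v)=0$ whenever $\xi(v)=0$, which means that $I$ is constant on the spheres of $\D_q$. By density $I=c\,|v|^m$ everywhere, and $\Gamma I=0$ gives $dc\in\D^o$.
\end{proof}

\begin{proof}[Proof of item 3 of Theorem \ref{main}]
Let $g$ satisfy the conclusions of Lemmas \ref{nonzero} and \ref{integrals}, and suppose that \eqref{crit} holds near $0_q$. By Lemma \ref{red}, the operator $I\mapsto\E(dI)$ preserves degrees in $v$. Taking Taylor coefficients along the zero section, we may assume that $I$ and $f_a$ are homogeneous polynomials of degrees $6$ and $5$.

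Pairing \eqref{crit} with $v$ gives $0=\Gamma I-6\Gamma I$. So $I$ is a first integral, and $I=c\,l^3$ with $dc\in\D^o$. Writing $\theta=\theta_Ae^A+\theta_a\mu^a$, Lemma \ref{red} and \eqref{motion} give
\[
\E(dI)=3c\,l^2\,\E(dl)=3c\,l^2\,\theta_aR^a(v,\cdot).
\]
Hence $\Theta(q)\in\Rr_5(q)$, a contradiction.
\end{proof}

\subsection{Arbitrary discrete Lagrangians}

So far $L_d$ has been assumed to approximate $hL$. Under one more condition on $\D$, the nonexistence of an exact discrete Lagrangian needs no such assumption.

\begin{theorem}\label{any}
Suppose that $R_q\ne0$, that $W_5(q)\ne0$, and that the covectors $R^a(v,\cdot)$ are linearly independent for some $v\in\D_q$. For a generic metric the following holds. Fix $h>0$ and let $L_d$ be any function near $(q,q)$ such that
\[
D_2L_d(c(-h),c(0))+D_1L_d(c(0),c(h))\in\D^o
\]
for all motions $c$ with $\dot c(0)$ near $0_q$. Then $D_1D_2L_d(q,q)$ vanishes on $\D_q\times\D_q$. In particular, no regular discrete Lagrangian has this property.
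\end{theorem}

\begin{proof}
Rescaling time, we may take $h=1$. For the motion with $\dot c(0)=v$ put
\[
p^-(v)=-D_1L_d(c(0),c(1)),\quad p^+(v)=D_2L_d(c(-1),c(0)),\quad s(v)=L_d(c(0),c(1)).
\]
Then $\phi_1^*p^+-p^-=ds$ and $\nu=p^--p^+\in\N$. Pull this identity back by $\delta_t(v)=tv$ and expand in $t$. By \eqref{EM},
\[
t\Lie p=\mathsf B(t\Lie)\nu+d\sigma,\qquad p=(p^++p^-)/2,
\]
where the coefficients $p_j,\nu_j,\sigma_j$ of $t^j$ are homogeneous polynomials of degree $j$ in $v$. At order $0$ we get $\nu_0=-d\sigma_0$, so $\Lie\nu_0=d(\nu_0(\Gamma))=0$. Orders $2$ and $6$ then give
\[
\Lie p_1=\nu_2+d\sigma_2,\qquad \Lie^4\nu_2\in\T .
\]

Apply $\E$ to the first equation and pair with $v$. This gives $\Gamma\sigma_2=0$, so $\sigma_2=c_0l$ with $dc_0\in\D^o$ by Lemma \ref{integrals}. The forms $R^a$ are independent near $q$, so $d(dc_0)=0$ forces $dc_0=0$ there. Thus
\[
\Lie(p_1-c_0\theta)=\nu_2-c_0\lambda\in\N .
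\]
By \eqref{vert}, $p_1-c_0\theta=f_a\mu^a$, and by \eqref{LN}, $f_aR^a(v,\cdot)=0$. The $R^a(v,\cdot)$ are independent on a dense subset of each fibre near $q$, so $f_a=0$. Therefore $p_1=c_0\theta$ and $\nu_2=c_0\lambda$.

It follows that $c_0\Lie^4\lambda\in\T$ near $0_q$. Theorems \ref{four} and \ref{main} give $c_0=0$, so $p_1=0$. Finally, $i_\D^*p_1$ is the linear part of $i_\D^*p^-$. At $q$ this is the restriction of $-D_1D_2L_d(q,q)$ to $\D_q\times\D_q$.
\end{proof}

The hypotheses hold for a single constraint with $R_q\ne0$ whenever $n\ge4$. They also hold for distributions with $k=3$, $n=5$ and $\operatorname{rank}R_q=2$, such as that of a rolling ball.

\subsection{The barrier away from zero velocity}

The barrier can persist when the method is only required to work on an arbitrarily small open set of velocities.

\begin{theorem}\label{micro}
Let $O\subseteq\D$ be an open set of nonzero vectors on which $\dim Z_v$ is constant and $1<\dim Z_v<k$. A generic kinetic Lagrangian has no DLA discretization of order five on any nonempty open subset of $O$.
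\end{theorem}

\begin{proof}
Fix $v_0\in O$ and a section $X(v)\in Z_v$ near $v_0$ with $X(v_0)\notin\R v_0$. Put $F=\langle\Theta,X\rangle$ and $H=X^AH_A$.

Suppose that \eqref{crit} holds near $v_0$. Pairing it with $v$ shows that $\tilde I=(\Delta I-I)/5$ is a first integral. The operator $I\mapsto\E(dI)$ commutes with $\Delta$, acting on components, and $\Delta\Theta=6\Theta$. Applying $(\Delta-1)/5$ to \eqref{crit}, we get \eqref{crit} with $\tilde I$ in place of $I$ and new functions $f_a$. Pairing with $X$ gives $F=d\tilde I(H)$ by Lemma \ref{red}. Since $\Lie d\tilde I=0$, the covector $\zeta=d\tilde I(v_0)$ satisfies
\begin{equation}\label{wronski}
\Gamma^jF(v_0)=\langle\zeta,\ad_\Gamma^jH(v_0)\rangle,\qquad0\le j\le n+k .
\end{equation}

The metrics for which \eqref{wronski} has a solution $\zeta\in T_{v_0}^*\D$ form a countable union of closed sets. We show that their complement is dense. Since $\dim Z_{v_0}<k$, we may assume that $R^1(v_0,w)\ne0$ for some $w$. The values $\varepsilon(v_0)$ and $\varepsilon(X)$ in \eqref{pert1} can be chosen independently. So, after a small perturbation,
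\[
a_0=\langle(\mu_3^1)^\flat,X\rangle(v_0)\ne0 .
\]
Choose $\eta$ and a linear coordinate $x$ centred at $\tau(v_0)$ with $\eta(v_0)=dx(v_0)=1$. Consider $g_f$ with
\[
f=\sum_{j=0}^{n+k}u_j\frac{x^{j+3}}{(j+3)!}.
\]
By Lemma \ref{symbol}, $\Gamma^jF(v_0)$ is $-4a_0u_j$ plus a polynomial in $u_0,\dots,u_{j-1}$. Also, $\ad_\Gamma^jH$ has order $j$, so its value at $v_0$ is a polynomial in the $u_i$ with $i\le j-3$. Hence \eqref{wronski} determines $u\in\R^{n+k+1}$ as a polynomial function of $\zeta\in\R^{n+k}$, and it has no solution for almost every $u$.

To finish, let $v_0$ run through a countable dense subset of $O$.
\end{proof}

The function $\dim Z_v$ is locally constant on an open dense subset of $\D$. There the three cases $\dim Z_v=1$, $1<\dim Z_v<k$ and $\dim Z_v=k$ are covered by Theorem \ref{exact}, Theorem \ref{micro} and Remark \ref{integrable}.

\begin{example}
On $\R^4$ take $\mu=dz-y\,dx$ and
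\[
L=\tfrac12\big(\varrho\,\dot x^2+\dot y^2+(\dot w+y\dot x)^2+(\dot z-y\dot x)^2\big),\qquad\varrho=\exp(2ze^x).
\]
Use the coframe $dx,\ dy,\ dw+y\,dx$, with fibre coordinates $u,s,P$. The equations of motion give $\lambda=-e^x\varrho u^2\mu$ and
\[
\Gamma=u\partial_x+s\partial_y+yu\,\partial_z+(P-yu)\partial_w-\big(e^x(y+z)u^2+sP/\varrho\big)\partial_u+uP\,\partial_s .
\]
The vector $X=e_3=\partial_w$ lies in every $Z_v$. For this choice,
\[
\langle\E(\gamma),X\rangle=\gamma(\partial_w)-\Gamma(\gamma(\partial_P)),\qquad H=2\partial_w+u\partial_s-(s/\varrho)\partial_u .
\]

Consider the motion $x=t$, $u=1$, with all other coordinates zero. Along it, the forms $\mu,\Lie\mu,\dots,\Lie^4\mu$ are $dz,\ dy,\ ds,\ dP,\ 0$. Hence
\[
\Lie^4\lambda=-e^t(dz+4\,dy+6\,ds+4\,dP),\qquad F=\langle\E(\Lie^4\lambda),X\rangle=4e^t .
\]
Along the same motion,
\[
\ad_\Gamma H=-\partial_y,\qquad\ad_\Gamma^2H=\partial_z-\partial_w-e^t\partial_u,\qquad\ad_\Gamma^3H=e^t\partial_x=e^t\,\Gamma .
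\]
A first integral with $F=d\tilde I(H)$ would give $4e^t=\Gamma^3F=e^t\,\Gamma\tilde I=0$. So this system has no DLA discretization of order five, and hence no exact one, near any velocity of this motion.
\end{example}

\section{Conclusion and future work}

The discrete forces in the exact nonholonomic equations of \citet{AMM} cannot be removed in general. Without them order four is always possible, and order five is possible exactly when $\Lie^4\lambda\in\T$. For a generic kinetic Lagrangian near a point with $R_q\ne0$ there is no intermediate case: either $W_5(q)=0$ and an exact discrete Lagrangian exists, or the best order is four.

Three questions remain open. First, our exact discrete Lagrangians are local in $Q$, because Lemma \ref{flat} uses that motions leave a small neighbourhood; recurrence may obstruct a global construction. Second, for Lagrangians that are not kinetic, the condition $Z_v=\R v$ gives every finite order, but we have not proved exactness. Third, we do not know whether the independence hypothesis in Theorem \ref{any} can be dropped.

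\begin{thebibliography}{99}

\bibitem[Anahory Simoes et~al.(2020)]{AMM}
A.~Anahory Simoes, J.~C.~Marrero and D.~Mart\'in de Diego. Exact discrete Lagrangian mechanics for nonholonomic mechanics. arXiv:2003.11362, 2020.

\bibitem[Aprodu et~al.(2019)]{AFPRW}
M.~Aprodu, G.~Farkas, \c S.~Papadima, C.~Raicu and J.~Weyman. Koszul modules and Green's conjecture. \emph{Invent. Math.} 218, 2019. arXiv:1810.11635.

\bibitem[Cort\'es and Mart\'inez(2001)]{CM}
J.~Cort\'es and S.~Mart\'inez. Non-holonomic integrators. \emph{Nonlinearity} 14:1365--1392, 2001.

\bibitem[de Le\'on and Mart\'in de Diego(1996)]{LM}
M.~de Le\'on and D.~Mart\'in de Diego. On the geometry of non-holonomic Lagrangian systems. \emph{J. Math. Phys.} 37:3389--3414, 1996.

\bibitem[Fern\'andez et~al.(2021)]{FGG}
J.~Fern\'andez, S.~E.~Graiff Zurita and S.~Grillo. Error analysis of forced discrete mechanical systems. arXiv:2103.11060, 2021.

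\bibitem[Ferraro et~al.(2008)]{FIM}
S.~Ferraro, D.~Iglesias and D.~Mart\'in de Diego. Momentum and energy preserving integrators for nonholonomic dynamics. \emph{Nonlinearity} 21, 2008. arXiv:0709.1463.

\bibitem[Garc\'ia-Naranjo and Jim\'enez(2016)]{GJ}
L.~C.~Garc\'ia-Naranjo and F.~Jim\'enez. The geometric discretisation of the Suslov problem: a case study of consistency for nonholonomic integrators. arXiv:1605.02666, 2016.

\bibitem[Kruglikov and Matveev(2016)]{KM}
B.~Kruglikov and V.~S.~Matveev. The geodesic flow of a generic metric does not admit nontrivial integrals polynomial in momenta. \emph{Nonlinearity} 29, 2016. arXiv:1510.01493.

\bibitem[Marsden and West(2001)]{MW}
J.~E.~Marsden and M.~West. Discrete mechanics and variational integrators. \emph{Acta Numer.} 10:357--514, 2001.

\bibitem[Mart\'in de Diego and Sato(2018)]{MS}
D.~Mart\'in de Diego and R.~T.~Sato Mart\'in de Almagro. High-order geometric methods for nonholonomic mechanical systems. arXiv:1810.10926, 2018.

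\bibitem[McLachlan and Perlmutter(2006)]{McLP}
R.~McLachlan and M.~Perlmutter. Integrators for nonholonomic mechanical systems. \emph{J. Nonlinear Sci.} 16:283--328, 2006.

\bibitem[Modin and Verdier(2020)]{MV}
K.~Modin and O.~Verdier. What makes nonholonomic integrators work? \emph{Numer. Math.} 145:405--435, 2020.

\bibitem[Patrick and Cuell(2009)]{PC}
G.~W.~Patrick and C.~Cuell. Error analysis of variational integrators of unconstrained Lagrangian systems. \emph{Numer. Math.} 113:243--264, 2009.

\bibitem[Vermeeren(2017)]{V}
M.~Vermeeren. Modified equations for variational integrators. \emph{Numer. Math.} 137:1001--1037, 2017.

\end{thebibliography}
\end{document}
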